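# An Exact Disc Instanton Superpotential on a Compact Calabi–Yau Threefold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The superpotential of a D6 brane on a special Lagrangian three-torus in Schoen's compact Calabi–Yau threefold is computed, in all instanton degrees, as a function of the open string moduli. Near a degeneration of the threefold, the disc counts of nonzero winding are shown to be well defined without a choice of framing. Their sum is then evaluated in the A-model, together with the open string mirror map. The sum converges, gives a mass to one of the three classical moduli, and equals the chain integral for a D5 brane on an elliptic curve in the mirror.

## 1. Introduction

A D6 brane on a special Lagrangian cycle $\Sigma$ carries $b_1(\Sigma)$ chiral fields, whose superpotential comes entirely from holomorphic discs [1,2]. Kachru's lectures [1] give a formal expression for this instanton sum, and use mirror symmetry to argue that it must sometimes lift moduli. They end by asking for an open string mirror map which would evaluate it.

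Later work answers this in two settings. For noncompact toric threefolds the map was found in [3] and justified by localization [4], and it is now known in all genera [5]. For the real quintic, Walcher's disc formula [6] was proved in [7] and extended to projective complete intersections in [8]. These compact examples have $b_1(\Sigma)=0$, so they give a domain wall tension but no function of an open modulus. B-model predictions for such functions exist [9], but I know of none that has been derived from the discs on a compact special Lagrangian. One obstacle is that, when $b_1>0$, disc counts jump as their boundaries cross [10].

Here we carry out the computation for a special Lagrangian $T^3$ in a compact, simply connected Calabi–Yau threefold. Section 2 describes the brane and states the result. Section 3 shows that the counts are well defined, and §4 sums them. Section 5 discusses the vacua and the mirror brane.

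Several ingredients are borrowed. The Euler class description of the discs follows [7], and combining localization with the closed string mirror theorem follows [4,7]. Trading discs for tangency conditions goes back to [11]. Boundary corrections to fixed point formulas were studied in another setting in [12].

## 2. A Three-Torus and its Discs

### 2.1. The real involution

Let $P,R$ be generic cubics on $\mathbb P^2$. The equation $P(x)+sR(x)=0$ defines a rational elliptic surface $B\subset\mathbb P^1\times\mathbb P^2$, whose fibre at $s=0$ is $E=\{P=0\}$. Take $\epsilon>0$ so small that the fibres over $|s|\le\epsilon$ are smooth. Define $M\subset Y=\mathbb P^1\times\mathbb P^2\times\mathbb P^2$ by

$$P(x)+sR(x)=0,\qquad s\bar P(y)+\epsilon^2\bar R(y)=0. \tag{2.1}$$

The two elliptic surfaces have disjoint discriminants, so $M$ is Schoen's smooth Calabi–Yau threefold [13]. It has the antiholomorphic involution

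$$\mathcal I:(s,x,y)\mapsto(\epsilon^2/\bar s,\ \bar y,\ \bar x).$$

We use the Ricci-flat metric in the class induced from $Y$, with size $t_0$ for $\mathbb P^1$ and size $t_1$ for both planes. Then $\mathcal I$ is an isometry, and its fixed locus is the special Lagrangian

$$\Sigma=B\cap\{|s|=\epsilon\}\cong S^1\times E.$$

Let $\phi$ be the chiral field associated with the $S^1$, measured from the fixed locus. Put

$$q_\pm=e^{-t_0/2\mp\phi},\qquad q_0=q_+q_-,\qquad q=e^{-t_1}.$$

### 2.2. What is being counted?

A disc ending on $Y^{\mathcal I}=S^1\times\mathbb P^2$ doubles to a real rational curve. On the double, $x$ is an arbitrary map of some degree $d$, and it determines $y$. If the disc is the upper half $\xi$-plane, the function $r=s/\epsilon$ is

$$r(\xi)=e^{i\alpha}\prod_{j=1}^n\frac{\xi-a_j}{\xi-\bar a_j}. \tag{2.2}$$

Suppose $n_+$ of the $a_j$ lie in the upper half plane and $n_-$ in the lower. Write $\nu=(n_+,n_-)$, $n=n_++n_-$ and $w=n_+-n_-$. The disc has winding number $w$ and weight $q_+^{n_+}q_-^{n_-}q^d$. We assume $w\ne0$, since the other discs only add a $\phi$-independent term to the superpotential.

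We need four moduli spaces:

- $\mathcal D_\nu$, the stable discs in $(\mathbb P^1,S^1)$, of real dimension $2n-2$.
- $\mathcal N_{\nu,d}$, the stable discs in $(Y,Y^{\mathcal I})$.
- $\mathcal M_n$, the genus zero stable maps of degree $n$ to the $s$-line, of complex dimension $2n-2$.
- $\mathcal M_{n,d}$, the genus zero stable maps of degree $(n,d)$ to $\mathbb P^1\times\mathbb P^2$.

All four are compact orbifolds. The first two have corners, where the disc has boundary nodes. The projection $\pi:\mathcal M_{n,d}\to\mathcal M_n$ has fibres of dimension $3d+2$. Doubling gives a map

$$\mathcal N_{\nu,d}\to\mathcal D_\nu\times_{\mathcal M_n}\mathcal M_{n,d}, \tag{2.3}$$

which has degree one because it is bijective on the dense sets of smooth curves.

Let $\mathcal V\to\mathcal M_{n,d}$ be the bundle with fibre $H^0(C,\mathcal O(1,3))$, of rank $n+3d+1$. The equation of $B$ gives a section $\sigma$ of $\mathcal V$. The pullback of $\sigma$ to $\mathcal N_{\nu,d}$ vanishes exactly on the stable discs in $(M,\Sigma)$. To count them, we replace $\sigma$ by a small generic multivalued perturbation on $\mathcal M_{n,d}$, chosen independently of $\epsilon$, and count the zeros of its pullback with signs.

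For the signs, we give $\mathcal V$ and the fibres of $\pi$ their complex orientations. We orient $\mathcal D_\nu$ by $d\alpha\prod d^2a_j$ modulo $PSL(2,\mathbb R)$, normalized so that $\mathcal D_{(1,0)}$ counts $+1$. The substitution $\xi\to-\xi$ preserves this orientation, so the two halves of a real curve count equally.

This orientation of $\mathcal D_\nu$ is $(-1)^{n_-}$ times the usual one, defined by the zeros and poles inside the disc. The factor is the one required by a spin structure on $\Sigma$. Indeed, the vertical tangent bundle of $B$ is the pullback of $\mathcal O(-1)$. When trivialized along $\Sigma$ by the section with a pole at $s=0$, it has degree $-n_-$ on the lower half, where doubling reverses the complex structure.

The two chiral fields associated with $E$ do not enter the weights. To see this, write the equation of $B$ as $P+\epsilon rR=0$. At $\epsilon=0$, every component of the double not contained in $r=\infty$ maps to $E$, so $x$ is constant along the boundary. By Gromov compactness, for fixed $(\nu,d)$ and small $\epsilon$, every boundary has class $w[S^1\times\mathrm{pt}]$.

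### 2.3. The result

Write $(a)_k=a(a+1)\cdots(a+k-1)$, and define $F$, $G$ and $\tau$ by

$$\sum_{d\ge0}\frac{(1+3\eta)_{3d}}{(1+\eta)_d^3}\,\zeta^d=F(\zeta)+\eta\,G(\zeta)+O(\eta^2),\qquad \frac{2\pi i}{3}\tau(\zeta)=\log\zeta+\frac GF. \tag{2.4}$$

Thus $F=1+6\zeta+90\zeta^2+\cdots$ and $G/F=15\zeta+\cdots$. For variables $U,V,z$, set

$$z_0=UV,\qquad\zeta_+=z(1-U)^3,\qquad\zeta_-=z(1-V)^3,$$

$$\Omega=F(\zeta_+)F(\zeta_-)\frac{dU}U,\qquad\varpi=\frac1{2\pi i}\oint\Omega .$$

Here $\Omega$ is a one-form in $U$ at fixed $z_0$ and $z$, and the contour is $|U|=|V|$. We will prove two statements.

**(A)** *For each $(\nu,d)$ with $w\neq0$ and each generic perturbation, the disc count is constant for all sufficiently small $\epsilon$. Its value $N_{\nu,d}\in\mathbb Q$ is independent of the perturbation and of $P,R$.*

**(B)** *The superpotential $W=\sum_{w\ne0}N_{\nu,d}\,q_+^{n_+}q_-^{n_-}q^d$ converges near large volume and satisfies*

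$$\boxed{\ \frac{\partial W}{\partial\phi}=2\pi i\,\big(\tau(\zeta_+)-\tau(\zeta_-)\big)\ } \tag{2.5}$$

*under the mirror map*

$$\log q_+=\frac1\varpi\int_1^U\Omega,\qquad \log q_-=\frac1\varpi\int_1^V\Omega,\qquad \log q=\frac1{3\varpi}\oint\tau(\zeta_+)\,\Omega. \tag{2.6}$$

## 3. Shrinking the Circle

### 3.1. The limit of the space of discs

Embed the $r$-line in $(\mathbb P^1)^3$ by $r\mapsto(\epsilon r,r,r/\epsilon)$. At $\epsilon=0$ the image breaks into a chain of three lines, which we call top, middle and bottom. The top line has coordinate $s$, and the other two lie over $s=0$. The real structure exchanges top and bottom, and fixes the circle $|r|=1$ in the middle.

Doubling turns $\mathcal D_\nu$ into a semialgebraic chain $\Delta_\epsilon$ in the compact space of real stable maps to $(\mathbb P^1)^3$. Let $\Delta_0$ be its limit, meaning the face at $\epsilon=0$ of the chain swept out for $0<\epsilon\le1$. It is built from two kinds of pieces.

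- **Central discs.** Consider discs in the middle line with $\ell$ interior marked points, where $r$ has orders $w_i\ne0$, and with no other zeros or poles. Let $\mathcal D(w_1,\dots,w_\ell)$ be the closure of this space, oriented by $\alpha$ and the marked points. For $\ell=1$ it is the single $|w|$-fold cover of a hemisphere, which counts $1/w$.

- **Tails.** A tail of type $\nu$ is a connected genus zero admissible cover of the chain of lines, with degrees $n_+$ over the bottom and $n_-$ over the top, and with one loose end. The loose end is a marked point of ramification order $|w|$ over a node. It lies on a bottom component if $w>0$ and on a top component if $w<0$.

By Riemann–Hurwitz, tails have $n-1$ complex moduli. Let $S_\nu$ be the closure of their moduli space, regarded as a complex cycle. We weight each of its components by $(-1)^{n_-}\prod m_e$, where the $m_e$ are the ramification orders at the nodes and the loose end.

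Attaching tails to a central disc and doubling gives the limit:

$$\Delta_0=\sum_{\ell\ge1}\frac1{\ell!}\sum_{\nu_1+\dots+\nu_\ell=\nu}\mathcal D(w_1,\dots,w_\ell)\times S_{\nu_1}\times\dots\times S_{\nu_\ell}. \tag{3.1}$$

To prove this we use two facts about admissible covers [14]. Their moduli space is finite over the compactified configuration space of branch points. Near a given cover, it is parametrized by the branch points and by one parameter $\kappa_e$ for each node, subject to $\kappa_e^{m_e}=\epsilon$.

By the first fact, limits whose branch points collide or meet a node have complex dimension less than $2n-2$. Their real points therefore have real dimension less than $2n-2$ and do not contribute to $\Delta_0$.

Any other limit has no real node. Since it has genus zero, it has exactly one real component, which covers the middle line. Half of it is therefore a central disc with tails.

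By the second fact, the real smoothings are given by $\kappa_{\bar e}=\bar\kappa_e$. There are $\prod m_e$ of them, where the product runs over the nodes in one half. This is the multiplicity in (3.1).

It remains to compare orientations. Near the limit, the zeros and poles in the disc are described by the moduli of the pointed components and the complex gluing parameters. Matching the maps across a node trades its gluing parameter for the scale of the map on the outer component. To leading order this substitution is triangular and holomorphic in the gluing parameters, so it preserves orientation. The remaining sign $(-1)^{n_-}$ is a product over the tails. This proves (3.1).

### 3.2. Why the counts stop jumping

Let $\rho$ send a map to $(\mathbb P^1)^3$ to its stabilized projection to the $s$-line. This contracts the central component and forgets its phase $\alpha$.

For $\ell\ge2$, rotating that phase is a nontrivial circle action on $\mathcal D(w_1,\dots,w_\ell)$. The images of these terms of (3.1) thus have dimension less than $2n-2$, and they vanish as chains. Hence

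$$\rho_*\Delta_0=\frac1w\,\rho_*S_\nu. \tag{3.2}$$

The right side is a *cycle*, although each $\Delta_\epsilon$ may have a boundary.

Let $Z$ be the zero cycle of the perturbed section. Then $\pi_*Z$ is Poincaré dual to

$$\gamma_{n,d}=\pi_*e(\mathcal V)\in H^{2n-2}(\mathcal M_n).$$

By (2.3), the disc count is the intersection number of $\pi_*Z$ with $\rho_*\Delta_\epsilon$.

The limit set $\Lambda$ of the boundaries $\rho(\partial\Delta_\epsilon)$ is compact and semialgebraic, of dimension at most $2n-3$. So $\pi^{-1}\Lambda$ has dimension at most $2n+6d+1$, which is less than the real rank of $\mathcal V$. A generic $Z$ misses it.

It follows that $\pi(Z)$ misses $\rho(\partial\Delta_\epsilon)$ for all small $\epsilon$. The count is then constant, and equals

$$N_{\nu,d}=\frac1w\int_{S_\nu}\rho^*\gamma_{n,d}. \tag{3.3}$$

This depends only on a cohomology class, which proves (A).

## 4. Summing the Instantons

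The rotation of $s$ is not a symmetry of $M$, but it acts on all four moduli spaces and on $\mathcal V$. We will evaluate one equivariant integral in two ways. On $\Delta_0$ it is expressed through $W$, and on $\Delta_1$ it is hypergeometric.

### 4.1. An equivariant integral

Let $\lambda$ be the equivariant parameter. Let $K$ be the support of the family $\Delta_\epsilon$, $0\le\epsilon\le1$, and let $K_0\subset K$ consist of the curves with a real node. A real node lies over $|r|=1$, so $K_0$ contains no fixed points.

The map $H^*_{S^1}(K,K_0)\to H^*_{S^1}(K)$ is therefore an isomorphism once $\lambda$ is inverted [15]. So an equivariant class can be integrated over any invariant chain with boundary in $K_0$. We write $\mathrm{Loc}$ for this integral. It is unchanged by invariant homologies relative to $K_0$, commutes with pushforward of chains, and is given on an orbifold by the fixed point formula.

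Linearize $\mathcal V$ so that the section $\sigma_0$ obtained by setting $R=0$ is invariant. Its zeros are the stable maps to

$$B_0=(\mathbb P^1\times E)\cup(\{\infty\}\times\mathbb P^2).$$

On such a map, $x$ is locally constant away from $s=\infty$. A zero of $\sigma_0$ lying over a curve in $K$ therefore has a definite value $p\in E$ along the real locus.

Let $e(\mathcal V,\sigma_0)$ be the equivariant Euler class supported on the zeros of $\sigma_0$. Define $\Gamma\in H^{2n}_{S^1}(K\times E)[[q]]$ by

$$\int_E\Gamma\,a=\sum_dq^d\,\pi_*\big(e(\mathcal V,\sigma_0)\,p^*a\big),\qquad a\in H^*(E). \tag{4.1}$$

Here $\pi_*$ is fibre integration after base change to $K$. For $a=1$ and $\lambda=0$, the right side is $\sum_d q^d\rho^*\gamma_{n,d}$.

The same construction gives a class $\Gamma(C)$ for any family of curves $C$ with a marked point over $s=0$, by evaluating $x$ at that point. The integral we will compute is

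$$\mathrm{Loc}_\nu=\mathrm{Loc}_{\Delta_0}\Gamma=\mathrm{Loc}_{\Delta_1}\Gamma .$$

It has degree two, so it is a combination of $\lambda$ and the point class $\mathrm{pt}\in H^2(E)$.

### 4.2. Evaluation on $\Delta_0$

On a term of (3.1), the tails $C_i$ and their conjugates $\bar C_i$ are attached to a central curve which is contracted to $s=0$. Near this fibre $B_0$ is smooth and equals $\mathbb C\times E$.

Genus zero maps to $E$ are constant and unobstructed. The space of lifts to $B_0$ is therefore the fibre product over $E$ of the spaces of lifts of the $C_i$ and $\bar C_i$. The splitting axiom, applied to the localized Euler classes [16], gives

$$\Gamma=\prod_i\Gamma(C_i)\,\Gamma(\bar C_i).$$

Each factor is pulled back from one $S_{\nu_i}\times E$. We accordingly define

$$\Psi_\nu=\int_{S_\nu}\Gamma(C)\Gamma(\bar C),\qquad \Psi=\sum_{w\ne0}\Psi_\nu\,q_+^{n_+}q_-^{n_-}=\lambda\Psi_0+\Psi_1\,\mathrm{pt}.$$

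From now on $q_0$ and $q$ are held fixed in all differentials. Equation (3.3) says that

$$dW=\Psi_1\,d\log q_+. \tag{4.2}$$

The central disc contributes

$$\mathrm{Loc}_{\mathcal D(w_1,\dots,w_\ell)}1=\frac1w\Big(\frac w\lambda\Big)^{\ell-1},\qquad w=\sum_i w_i. \tag{4.3}$$

To see this, remove the discs with boundary nodes and collapse all sphere bubbles, allowing marked points to coincide. This is a proper equivariant map of degree one onto $(D^\ell\times S^1)/PSL(2,\mathbb R)$, where $D$ is the open unit disc.

Putting the first marked point at the origin identifies the target with $D^{\ell-1}/\mathbb Z_{|w|}$, oriented with the sign of $w$. The circle acts on each coordinate with weight $\lambda/w$. The only fixed point is the origin, and it gives (4.3).

Set $\lambda=1$. Combining (3.1) and (4.3), we find that $w^2\,\mathrm{Loc}_\nu$ is the coefficient of $q_+^{n_+}q_-^{n_-}$ in $e^{w\Psi}$.

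This relation can be inverted. Take new variables with $Q_+Q_-=q_0$, and put

$$L=\sum_{w\neq0}w\,\mathrm{Loc}_\nu\,Q_+^{n_+}Q_-^{n_-}=L_0+L_1\,\mathrm{pt}.$$

Under the formal substitution $Q_+=q_+e^{-\Psi}$, the coefficient of $Q_+^w$ in $L$ becomes

$$\frac1w\operatorname{Res}\,q_+^{-w}e^{w\Psi}\frac{dq_+}{q_+}=\frac1w\operatorname{Res}\,Q_+^{-w}d\Psi=\operatorname{Res}\,Q_+^{-w}\,\Psi\,\frac{dQ_+}{Q_+}.$$

The last residue vanishes for $w=0$, because $\Psi$ has no terms of winding zero. Hence $L(Q_+)=\Psi(Q_+e^{L(Q_+)})$.

Now use $\mathrm{pt}^2=0$, and define the scalar change of variable $q_+=Q_+e^{L_0}$. The two components of the last identity are

$$L_0=\Psi_0(q_+),\qquad L_1=\Psi_1(q_+)+L_1\,\frac{d\Psi_0}{d\log q_+}.$$

Since $d\log Q_+=d\log q_+-d\Psi_0$, equation (4.2) becomes

$$dW=L_1\,d\log Q_+,\qquad q_\pm=Q_\pm e^{\pm L_0}. \tag{4.4}$$

Thus one component of the equivariant integral gives the superpotential, and the other gives the open string coordinate.

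### 4.3. Evaluation on $\Delta_1$

By (2.3) we may apply the fixed point formula on $\mathcal N_{\nu,d}$. Take $w>0$ and put $\hbar=\lambda/w$.

A fixed disc is the cover $r=\xi^w$ of the unit disc, at a constant point $(x,\bar x)$. It may have a closed fixed curve in $Y$ attached at its centre. If that curve has degree $(k,d_1,d_2)$, then $\nu=(w+k,k)$ and $d=d_1+d_2$. Let $h$ be the hyperplane class of the plane of $x$.

For the bare cover, the automorphism group is $\mathbb Z_w$ and the normal weights are $2\hbar,\dots,w\hbar$. The Chern roots of $\mathcal V$ are $3h-j\hbar$ for $0\le j\le w$. The root $3h$ restricts the integral to $E$, where $h=3\,\mathrm{pt}$.

An attached curve adds the weight $\hbar$ for the position of the node and $\hbar-\psi$ for its smoothing. It also adds the bundle $\mathcal V'$ of sections of $\mathcal O(1,3,0)\oplus\mathcal O(1,0,3)$ vanishing at the node.

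The attached curve carries its complex orientation. Indeed, doubling conjugates $3d_2$ of its moduli and $k+3d_2$ of its equations, and the resulting sign $(-1)^k$ cancels the factor $(-1)^{n_-}$.

Summing over attached curves, and writing $\eta=h/\hbar$, we obtain

$$\sum_kq_0^k\,\mathrm{Loc}_{(w+k,k)}=\frac{(-1)^w\hbar}{w}\,\frac{(1-3\eta)_w}{w!}\;J\big|,\qquad J=1+\sum q_0^kq^{d_1+d_2}\,\mathrm{ev}_*\frac{e(\mathcal V')}{\hbar(\hbar-\psi)}. \tag{4.5}$$

Let $D_0,D_\infty$ be the equivariant classes of $s=0,\infty$, and let $H_1,H_2$ be the hyperplane classes. The bar denotes the restriction

$$D_0=w\hbar,\qquad D_\infty=0,\qquad H_1=-H_2=h.$$

At $s=0$, the coefficients of $J$ are rational in $\hbar$, with poles only at $0$ and at $-\lambda/j$ for $j\geq1$. So the substitution $\hbar=\lambda/w$ is allowed.

We now quote Givental's equivariant mirror theorem [17, Theorem 0.2]. Let

$$I=\sum_{k,d_1,d_2}z_0^k\tilde z^{d_1+d_2}\frac{(1+\frac{D_\infty+3H_1}\hbar)_{k+3d_1}\,(1+\frac{D_0+3H_2}\hbar)_{k+3d_2}}{(1+\frac{D_\infty}\hbar)_k\,(1+\frac{D_0}\hbar)_k\,(1+\frac{H_1}\hbar)_{d_1}^3\,(1+\frac{H_2}\hbar)_{d_2}^3}=I_0+\frac{I_1}\hbar+\cdots$$

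and write $I_1/I_0=A(D_0+D_\infty)+A'(H_1+H_2)$. The theorem states that

$$J=e^{-I_1/(\hbar I_0)}\,\frac I{I_0},\qquad q_0=z_0e^{2A},\qquad q=\tilde ze^{A'}. \tag{4.6}$$

After restriction the exponential is $e^{-wA}$. The prefactor in (4.5) combines with $I$ through

$$\frac{(1-3\eta)_w}{w!}\cdot\frac{(1+w-3\eta)_{k+3d_2}}{(1+w)_k}=\frac{(1-3\eta)_{w+k+3d_2}}{(w+k)!}.$$

Put $u=-Q_+e^{-A}$ and $v=-Q_-e^{-A}$, so that $uv=z_0$. The part of $L$ of winding $w$ is then

$$[L]_w=\frac1{wI_0}\big[\Pi(u,-\eta)\,\Pi(v,\eta)\big]_w,\qquad\eta=3w\,\mathrm{pt}. \tag{4.7}$$

Here $[\ \cdot\ ]_w$ keeps the monomials $u^{k+w}v^k$, and

$$\Pi(u,\eta)=\sum_{m,d}\frac{(1+3\eta)_{m+3d}}{m!\,(1+\eta)_d^3}u^m\tilde z^d .$$

The binomial theorem sums over $m$. Using (2.4), and working modulo $\eta^2$, we get

$$\Pi(u,\eta)=f(u)\Big[1+\eta\Big(\tfrac{2\pi i}3\tau(\zeta_+)-\log\tilde z\Big)\Big],\qquad \zeta_+=\frac{\tilde z}{(1-u)^3},\qquad f(u)=\frac{F(\zeta_+)}{1-u}.$$

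Define $\zeta_-$ in the same way from $v$. These will agree with the $\zeta_\pm$ of §2.3. Note that $I_0=[f(u)f(v)]_0$.

Exchanging the two halves of a real curve shows that $L$ is odd under $u\leftrightarrow v$, which supplies the terms with $w<0$. The two components of (4.7) therefore sum to

$$1+\frac{dL_0}{d\log u}=\frac{f(u)f(v)}{I_0},\qquad L_1=2\pi i\,\big(\tau(\zeta_-)-\tau(\zeta_+)\big)\frac{f(u)f(v)}{I_0}. \tag{4.8}$$

By (4.4), the second expression divided by the first is $dW/d\log q_+=-\partial W/\partial\phi$. This is (2.5).

### 4.4. The mirror map

Set

$$U=-u\,\frac{1-v}{1-u},\qquad V=-v\,\frac{1-u}{1-v},\qquad z=\frac{\tilde z}{(1-z_0)^3}.$$

Then $UV=z_0$ and $1-U=(1-z_0)/(1-u)$, so $\zeta_\pm$ take the form given in §2.3. Also

$$f(u)f(v)\frac{du}u=\frac{\Omega}{1-z_0},\qquad I_0=\frac\varpi{1-z_0}.$$

The coefficient of $H_1/\hbar$ in $I$ is $A'I_0=[f(v)\,\partial_\eta\Pi(u,0)]_0$. With (4.6), this gives the formula for $\log q$ in (2.6).

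Equations (4.4) and (4.8) give $d\log q_+=\Omega/\varpi$. To fix the constant of integration, let

$$c(m)=\sum_d\frac{(m+3d)!}{m!\,d!^3}\,\tilde z^d,$$

which is a polynomial in $m$ at each order in $\tilde z$. Then $I_0=\sum_k c(k)^2z_0^k$ and $AI_0=\sum_k c(k)c'(k)z_0^k$. Since $\log q_+=\log(-u)+A+L_0$,

$$I_0\log q_+=\sum_kc(k)z_0^k\Big[c(k)\log(-u)+c'(k)+\sum_{m\ge0,\ m\ne k}\frac{c(m)\,u^{m-k}}{m-k}\Big].$$

Write $c(m)=c(k)+(m-k)b(m)$, so that $b(k)=c'(k)$. The bracket becomes

$$c(k)\Big(\log\frac{-u}{1-u}-\sum_{j=1}^k\frac{u^{-j}}j\Big)+u^{-k}\sum_{m\ge0}b(m)u^m .$$

At each order in $\tilde z$, the last sum is a polynomial in $1/(1-u)$ with no constant term. The bracket therefore vanishes at $u=\infty$, which is $U=1$. This proves the first formula of (2.6), and the second follows by symmetry.

For convergence, expand $F(\zeta_+)F(\zeta_-)=\sum f_{ab}(z)U^aV^b$. For small $z$ this series converges on $|U|,|V|<2$, and

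$$\varpi\log\frac{q_+}U=\sum_{a\ne b}f_{ab}(z)\,\frac{U^aV^b-(UV)^b}{a-b}.$$

Hence $q_+/U$, $q_-/V$ and likewise $q/z$ are holomorphic near the origin and equal $1+O(z)$. The mirror map is thus locally biholomorphic. The right side of (2.5) is holomorphic there, because $\log z$ cancels. So $W$ converges, which completes the proof of (B).

## 5. Vacua and the Type IIB Mirror

### 5.1. The first instantons

To first order in $z$, the mirror map is $q=z$ and

$$\log q_+=\log U+z\,\big(g(U)-g(V)+g(UV)\big),\qquad g(U)=11-18U+9U^2-2U^3 .$$

Substituting in (2.5) gives

$$\begin{aligned}W={}&9\,\mathrm{Li}_2(q_+)+q\,\big(36q_+-36q_+^2+9q_+^3-81q_+^2q_-+9q_+^3q_-+18q_+^3q_-^2\big)\\&+(q_+\leftrightarrow q_-)+O(q^2).\end{aligned}$$

Several of these terms can be checked without the mirror formula.

- The nine base points of the pencil give nine rigid real spheres, each cut by $\Sigma$ into two discs. The dilogarithms agree with the Ooguri–Vafa multiple cover formula [18].
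- For $n_-=0$, (3.3) counts rational curves in $B$ with full tangency to $E$, with sign $(-1)^{n-1}$. There are $36$ lines through two base points, $9\cdot4$ lines through one base point and tangent to $E$ elsewhere, and $9$ flex lines.
- A tail of type $(2,1)$ consists of a double cover of the bottom line, joined through the middle to a copy of the top line. It counts one of the nine pencils of lines through a base point, constrained by one of the nine sections. With the sign $(-1)^{n_-}$ this gives $-81$.

### 5.2. Which moduli survive?

For small $U$ and $z$ we have

$$2\pi i\,\tau(\zeta_+)=3\log z+9\log(1-U)+O(z),$$

which is injective in $U$. So (2.5) vanishes only at $U=V$. Near large volume, $\phi$ therefore has exactly two critical values, $\phi=0$ and $\phi=i\pi$.

The Wronskian identity $\frac{2\pi i}3\zeta\tau'(\zeta)=1/\big((1-27\zeta)F^2\big)$ gives, at either critical point,

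$$\frac{\partial^2W}{\partial\phi^2}=\frac{18\,U\,\varpi}{(1-U)(1-27\zeta)F(\zeta)^4},\qquad U=\pm\sqrt{z_0},\qquad\zeta=z(1-U)^3 .$$

This is nonzero. The full instanton sum makes one of the three classical moduli massive and leaves the other two flat. This is the kind of lifting that was inferred indirectly in [1,2].

### 5.3. The mirror D5 brane

The mirror of $M$ is a compactification of the threefold [13,17]

$$u+\sum_{i=1}^3x_i=1=v+\sum_{i=1}^3y_i,\qquad uv=z_0,\qquad x_1x_2x_3=y_1y_2y_3=\tilde z .$$

Rescale the $x_i$ by $1-u$ and the $y_i$ by $1-v$. This exhibits a fibration over the $U$-line with fibre $\mathcal E_{\zeta_+}\times\mathcal E_{\zeta_-}$, where

$$\mathcal E_\zeta:\qquad x_1+x_2+x_3=1,\qquad x_1x_2x_3=\zeta .$$

The normalized residue differential $\omega$ of $\mathcal E_\zeta$ has periods $F$ and $\tau F$. The holomorphic three-form is $\Omega_3=d\log U\wedge\omega_+\wedge\omega_-$.

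At $U=V$ the two factors coincide, and the diagonal is a holomorphic elliptic curve. Transporting it along a path in the $U$-line sweeps out a three-chain $\mathcal C$. In each fibre, the integral of $\omega_+\wedge\omega_-$ over the transported cycle is $F(\zeta_+)F(\zeta_-)\big(\tau(\zeta_-)-\tau(\zeta_+)\big)$. So (2.5) and (2.6) give

$$W=\frac{2\pi i}{\varpi}\int_{\mathcal C}\Omega_3+\text{const}.$$

This is the classical superpotential of a D5 brane on the diagonal. That brane can be translated within the fibre and can carry a flat line bundle. It thus has two complex moduli, as many as survive on the D6 brane.

### 5.4. Some remaining questions

*1) How much depends on taking $\epsilon$ small?*

The threshold for $\epsilon$ in (A) may depend on the degree, so $W$ is defined coefficient by coefficient. At larger $\epsilon$ the individual counts can jump. The tension $W(0)-W(i\pi)$ cannot, by the cancellation found by Solomon [19].

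In our setting the cancellation works as follows. The tension involves only odd $n$, summed over all $\nu$ with that $n$. Near a boundary face, write the $j$ zeros on the component of even degree as $a_i=\xi_0+\delta\,\hat a_i$, with $\xi_0$ and $\delta$ real. The orientation form is proportional to $\delta^{2j-2}d\delta$, so the orientation extends through $\delta=0$ and the faces cancel in pairs. The sum of the chains is then a cycle for every $\epsilon$, and its pairing with $\gamma_{n,d}$ is constant.

*2) What has not been shown?*

We have computed the disc sum as defined in §2.2, at string tree level, on a two-parameter slice of the Kähler cone, and up to a $\phi$-independent term. The general constructions in [10] define a superpotential only up to field redefinition, and we have not compared our definition with them. The identification of the mirror brane rests on the equality of superpotentials and on the count of moduli. We have not proved an equivalence of brane categories.
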